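\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}
\title[Sharp error estimates for a QLB scheme]
{Sharp error estimates for a quantum lattice Boltzmann scheme for the
nonlinear Dirac equation in $1+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the size of the error of the quantum lattice Boltzmann
scheme for the Thirring and Gross--Neveu equations. For every $L^2$ datum, the
$L^2$ error is bounded above and below by multiples of one quantity: the sum of
the initial error, the $L^2$ modulus of continuity of the datum at the mesh size
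$h$, and a mass term of order $h$. The constants depend on the data only through
a bound for the charge. They can be taken independent of time exactly when the
mass vanishes. For $H^s$ data, the local averages of the solution are
approximated with the better rate $h^{\min\{2s,1\}}$, which is also shown to be
optimal. The proof combines a weighted stability estimate for large data with a
consistency estimate on characteristic diamonds.
\end{abstract}
\maketitle

\section{Introduction}

Consider the Cauchy problem for the nonlinear Dirac equations
\begin{equation}\label{dirac}
\left\{\begin{array}{l}
u_t+u_x=imv+i\alpha|v|^2u+i\beta Gv,\\
v_t-v_x=imu+i\alpha|u|^2v+i\beta Gu,
\end{array}\right.
\qquad (u,v)|_{t=0}=\psi_0=(u_0,v_0),
\end{equation}
where $\psi=(u,v)\in\mathbb C^2$, $G=\overline uv+u\overline v$ and
$m,\alpha,\beta\in\R$. The right-hand side is
\[
F(\psi)=(F_1,F_2)(\psi)=iH(\psi)\psi,\qquad
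H(\psi)=\begin{pmatrix}\alpha|v|^2&m+\beta G\\ m+\beta G&\alpha|u|^2\end{pmatrix}.
\]
The choices $\beta=0$ and $\alpha=0$ give the Thirring and Gross--Neveu models
respectively. We write $\|\cdot\|$ for the $L^2$ norm. The charge $\|\psi(t)\|^2$
is conserved, and it is critical for the scaling of the equations. Global
well-posedness in $L^2(\R)$ is due to Candy \cite{Candy} for the Thirring model,
and to Huh and Moon \cite{HM} and Zhang and Zhao \cite{ZZ} for the Gross--Neveu
model; see also Selberg \cite{Selberg}. By the solution of \eqref{dirac} we mean
the strong solution of \cite{ZZ}, that is, the limit of the smooth solutions whose
data tend to $\psi_0$ in $L^2$.

The quantum lattice Boltzmann (QLB) scheme, introduced by Succi and Benzi
\cite{SB} and adapted to the nonlinear equations by Palpacelli, Romatschke and
Succi \cite{PRS}, determines $\psi^k_n=(u^k_n,v^k_n)$ for $n\in\Z$, $k\ge0$ by
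\begin{equation}\label{qlb}
\widehat\psi-\psi^k_n=\frac{ih}{2}H(\psi^k_n)(\widehat\psi+\psi^k_n),
\qquad \widehat\psi=(u^{k+1}_{n+1},v^{k+1}_{n-1}).
\end{equation}
Let $\psi^{(h)}$ equal $\psi^k_n$ on $[nh,(n+1)h)\times[kh,(k+1)h)$, and put
\[
\psi^{(h)}_0=\psi^{(h)}(0),\qquad
E_h(T)=\sup_{0\le t\le T}\|\psi^{(h)}(t)-\psi(t)\|.
\]
Li, Zhang and Zhang \cite[Theorem 1.1]{LZZ} proved that $E_h(T)\to0$ for each
finite $T$ if $\psi^{(h)}_0\to\psi_0$ in $L^2$.\footnote{The scheme \eqref{qlb} is
(1.6) of \cite{LZZ}. The potential printed there produces the coefficient $2\beta$
in the differential equation. Consistency requires the same coefficient in the
equation and in the scheme, and we call it $\beta$.} Li, Zhang and Zhao
\cite{LZZ2} have recently obtained a similar theorem for a splitting scheme. Both
proofs use compactness and give no rate.

Rates for related schemes are known under stronger assumptions. For the linear
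equation, see the computations in \cite{LD} and the estimates in \cite{ANF}. For a
class of nonlinear quantum walks, Maeda and Suzuki \cite{MS} proved an error
$O(h)$ in $H^s$ for data in $H^{s+1}$, $s\ge1$. Schratz, Wang and Zhao \cite{SWZ}
constructed different integrators which converge with first order in $H^s$,
$s>1/2$, without loss of derivatives. We know of no error estimate for
\eqref{qlb} with rough data.

Our main result identifies the error, up to constant factors, for every datum of
finite charge. Define
\begin{gather*}
\omega(\phi,h)=\sup_{|\tau|\le h}\|\phi(\cdot+\tau)-\phi\|,\\
\mathcal R_h=\|\psi^{(h)}_0-\psi_0\|+\omega(\psi_0,h)+|m|h\|\psi_0\|.
\end{gather*}

\begin{theorem}\label{thm1}
For every $M>0$ there is a constant $C=C(\alpha,\beta,M)$ such that, if
$\|\psi_0\|^2\le M$, $\|\psi^{(h)}_0\|^2\le M$ and $|m|h\le1$, then
\begin{align}
E_h(T)&\le Ce^{C|m|T}\mathcal R_h &&\text{for all }T\ge0,\label{upper}\\
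E_h(T)&\ge C^{-1}\mathcal R_h &&\text{for all }T\ge h.\label{lower}
\end{align}
\end{theorem}

Since $\omega(\psi_0,h)\to0$, this contains the theorem of \cite{LZZ}. When $m=0$
it gives convergence uniformly for $0\le t<\infty$.

To read off the rates, let $A_h\phi$ be the step function
\[
A_h\phi(x)=\frac1{2h}\int_{(n-1)h}^{(n+1)h}\phi(y)\,dy,\qquad nh\le x<(n+1)h.
\]
The length $2h$ is natural because \eqref{qlb} does not couple the sites with
$n+k$ even to those with $n+k$ odd. Jensen's inequality gives
\begin{equation}\label{Ah}
\|A_h\phi\|\le\|\phi\|,\qquad \|A_h\phi-\phi\|\le3\omega(\phi,h).
\end{equation}
Take $\psi^{(h)}_0=A_h\psi_0$ and fix $T>0$. By Theorem \ref{thm1}, for $0<s\le1$
we have $E_h(T)=O(h^s)$ if and only if $\omega(\psi_0,h)=O(h^s)$. This condition
means $\psi_0\in B^s_{2,\infty}$ when $s<1$ and $\psi_0\in H^1$ when $s=1$. The
error is $o(h)$ only if $\psi_0=0$.

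For rough data the scheme approximates the local averages of $\psi$ much better
than it approximates $\psi$. Put
\begin{gather*}
\overline E_h(T)=\max_{0\le kh\le T}\|\psi^{(h)}(kh)-A_h\psi(kh)\|,\\
\kappa(\phi,h)=\Big(\sum_n\|\phi\|_{L^2(nh,(n+1)h)}^6\Big)^{1/2}.
\end{gather*}

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1},
\begin{equation}\label{super}
\begin{split}
\overline E_h(T)\le Ce^{C|m|T}\big(&\|\psi^{(h)}_0-A_h\psi_0\|+\omega(\psi_0,h)^2\\
&+\kappa(\psi_0,h)+|m|h\|\psi_0\|\big).
\end{split}
\end{equation}
In particular, if $\psi^{(h)}_0=A_h\psi_0$ and $s>0$, then
$\overline E_h(T)=O(h^{\min\{2s,1\}})$ uniformly for $\psi_0$ in bounded subsets of
$B^s_{2,\infty}$, and hence of $H^s$.
\end{theorem}

For example, if $\psi_0\in L^2$ has bounded variation and a jump, then $E_h(T)$
has exact order $h^{1/2}$, while $\overline E_h(T)=O(h)$. The exponent in Theorem
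\ref{thm2} cannot be raised for any $s$, however the scheme is initialized.

\begin{theorem}\label{thm3}
Let $(\alpha,\beta)\ne(0,0)$, $m\in\R$ and $s,B,T>0$. There are $c_1,c_2>0$ such
that, for all small $h$,
\[
c_1h^{\min\{2s,1\}}\le\sup_{\|\psi_0\|_{H^s}\le B}\ \inf_{\psi^{(h)}_0}\overline E_h(T)
\le c_2h^{\min\{2s,1\}}.
\]
\end{theorem}

The last result concerns the dependence on time. For fixed $m,\alpha,\beta,M$, let
$\Lambda(T)$ be the least constant such that $E_h(T)\le\Lambda(T)\mathcal R_h$ for
all mesh sizes and data allowed in Theorem \ref{thm1}.

\begin{theorem}\label{thm4}
{\rm(i)} The function $\Lambda$ is bounded if and only if $m=0$.

{\rm(ii)} On the circle $\R/L\Z$, with $L/h$ an integer, the estimates
\eqref{upper} and \eqref{super} hold if $|m|$ is replaced by $|m|+1/L$ throughout.
If $m\ne0$, $(\alpha,\beta)\ne(0,0)$ and $M$ is large enough, the corresponding
least constant satisfies $\Lambda(T)\ge e^{cT}$ for some $c>0$.
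\end{theorem}

On the line with $m\ne0$, we do not determine the exact growth of $\Lambda$.

There are two difficulties. The first is stability. The Glimm type functional of
\cite{ZZ,LZZ} requires small charge on the base of a characteristic triangle, so
the number of triangles needed depends on the profile of the data. We use instead
a quadratic functional with an exponential weight built from the initial charge in
the domain of dependence, and no smallness is needed. The weight is in the spirit
of Alinhac's ghost weight \cite{Alinhac}. It relies on pointwise bounds along
characteristics, which go back to Delgado \cite{Delgado} and Huh \cite{Huh} for
the equation and to \cite{LZZ} for the scheme.

The second difficulty is consistency for solutions without derivatives. We insert
into the scheme the means of the solution over the sides of characteristic
diamonds. The oscillation across characteristics then enters the truncation error
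only quadratically, as in the commutator estimate of Constantin, E and Titi
\cite{CET}. We sum this error along characteristics before taking its $L^2$ norm.
Norms of this kind are used for \eqref{dirac} in \cite{Candy,Selberg}, and Ruff
\cite{Ruff} has used null forms in the error analysis of a wave equation.

Section 2 contains the pointwise estimates and Section 3 the stability estimates.
The truncation error is estimated in Section 4. Theorems \ref{thm1} and \ref{thm2}
are proved in Section 5, and Theorems \ref{thm3} and \ref{thm4} in Section 6.

\section{Pointwise estimates on the solutions}

The substitution $\psi\mapsto\sqrt h\,\psi(hx,ht)$, $\psi^k_n\mapsto\sqrt h\,\psi^k_n$
preserves $L^2$ norms and changes $(h,m,T,L)$ into $(1,mh,T/h,L/h)$. The estimates
\eqref{upper}, \eqref{lower} and \eqref{super} are invariant under it. We therefore
take $h=1$ until these estimates have been proved. We write $A$, $\omega(\phi)$,
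$\kappa(\phi)$, and identify step functions with sequences, so that
$\psi^{(h)}(k)=\psi^k=(\psi^k_n)_n$.

We treat the line ($L=\infty$) and the circle together. On the circle, functions
and sequences are $L$-periodic, and norms and unrestricted sums are taken over one
period. Put
\[
\mu=|m|+1/L\le1,
\]
and fix an integer $N\ge1$ with $\mu N\le1$. Since $N\le L$, every sequence $c$
satisfies
\begin{equation}\label{window}
\sum_{r=0}^{N-1}|c_{j+2r}|^2\le2\|c\|^2\qquad(j\in\Z).
\end{equation}
All solutions have charge at most $M$, and $C$ denotes constants depending only on
$\alpha,\beta,M$.

If $\mu=0$, then $N$ is arbitrary. If $\mu>0$, we can take
$N=\lfloor1/\mu\rfloor\ge1/(2\mu)$ and restart at the times $N,2N,\dots$ with the
same $M$. Hence an estimate which loses a factor $C$ on $[0,N]$ loses a factor
$Ce^{C\mu T}$ on $[0,T]$. We refer to this as \emph{iteration}.

\subsection{The difference scheme}
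As $H$ is Hermitian, \eqref{qlb} has the unique solution
\[
\widehat\psi=(I-iH/2)^{-1}(I+iH/2)\psi^k_n=:\psi^k_n+f(\psi^k_n).
\]
The map $f=(f_1,f_2)$ is smooth in $(\psi,m)$, and
\begin{equation}\label{cons}
|u^{k+1}_{n+1}|^2+|v^{k+1}_{n-1}|^2=|u^k_n|^2+|v^k_n|^2.
\end{equation}
Derivatives with respect to $u$ and $v$ are understood in the real sense. For
$a,b\ge0$ define
\begin{gather*}
d(a,b)=|m|b+(m^2+b^2)a,\\
\Gamma(a,b)=m^2(a+b)+|m|(a^3+b^3)+a^3b^2+ab^4.
\end{gather*}
Expanding the products, and using $|m|\le1$ and $a^2b+ab^2\le a^3+b^3$, we find
\begin{equation}\label{dGamma}
b^2d(a,b)+(|m|+ab)\,d(b,a)\le C\Gamma(a,b).
\end{equation}

\begin{lemma}\label{lem-f}
On each bounded set of values of $\psi$, with a constant depending on that set,
\begin{gather}
|D_uf_1|\le C(m^2+|v|^2),\qquad |D_vf_1|\le C(|m|+|u||v|),\label{Df}\\
|f_1|\le Cd(|u|,|v|),\qquad |f_1-F_1|\le C\Gamma(|u|,|v|).\label{fF}
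\end{gather}
The same estimates hold for $f_2$, with $u$ and $v$ exchanged.
\end{lemma}

\begin{proof}
Replacing $(v,m)$ by $(-v,-m)$ conjugates $H$ by $\mathrm{diag}(1,-1)$. Thus $f_1$
is even in $(v,m)$. If $m=0$ and $uv=0$, then $H(\psi)\psi=0$ and so $f=0$. It
follows that $D_uf_1$ is even in $(v,m)$ and vanishes at $(v,m)=0$. It also follows
that, for $m=0$, $D_vf_1$ is odd in $v$ and vanishes at $u=0$. Taylor's formula
gives \eqref{Df}.

Integrating \eqref{Df} from $(0,0)$ to $(0,v)$ and then to $(u,v)$ gives the bound
on $f_1$, and the bound on $f_2$ is symmetric. Finally, \eqref{qlb} says that
$f-F=\frac i2Hf$. Hence
\[
|f_1-F_1|\le C\big(|v|^2|f_1|+(|m|+|u||v|)|f_2|\big),
\]
and \eqref{dGamma} applies.
\end{proof}

The next lemma is essentially \cite[Lemmas 2.2 and 2.3]{LZZ}.

\begin{lemma}\label{lem-point}
For $0\le k\le N$ and all $n$,
\[
|u^k_n|^2\le C(|u^0_{n-k}|^2+\mu),\qquad |v^k_n|^2\le C(|v^0_{n+k}|^2+\mu).
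\]
\end{lemma}

\begin{proof}
Fix $j$ and let $Q_r=\sum_{\nu=1}^{N-1-r}|\psi^r_{j+r+2\nu}|^2$. By \eqref{cons},
$Q_r\ge Q_{r+1}+|v^{r+1}_{j+r+1}|^2$ for $0\le r<N-1$. Together with
\eqref{window}, this yields
\[
\sum_{r=0}^{N-1}|v^r_{j+r}|^2\le|v^0_j|^2+Q_0\le2M.
\]
Since $|\psi^r_n|^2\le M$, \eqref{fF} gives
\[
|u^{r+1}_{j+r+1}|\le\big(1+Cm^2+C|v^r_{j+r}|^2\big)|u^r_{j+r}|+C|m||v^r_{j+r}|.
\]
As $m^2N\le\mu\le1$, we obtain
$|u^k_{j+k}|\le C(|u^0_j|+|m|\sqrt N)\le C(|u^0_j|+\sqrt\mu)$. The argument for $v$
is symmetric.
\end{proof}

\subsection{The differential equation}
A smooth datum will always be compactly supported or periodic. Write
$\partial_\pm=\partial_t\pm\partial_x$, $y=x-t$, $z=x+t$ and $J=[-1,N+1]$. For a
pair $\psi=(u,v)$ define
\begin{gather*}
u^*(y)=\sup_{t\in J}|u(y+t,t)|,\qquad v^*(z)=\sup_{t\in J}|v(z-t,t)|,\\
\|\psi\|_*^2=\|u^*\|^2+\|v^*\|^2.
\end{gather*}
We shall often use the formula
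\begin{equation}\label{F1}
F_1=imv+i(\alpha+\beta)|v|^2u+i\beta v^2\overline u.
\end{equation}
It shows that $F_1$ satisfies \eqref{Df} on all of $\mathbb C^2$.

\begin{lemma}\label{lem-cpoint}
The solution of \eqref{dirac} with a smooth datum is global and smooth, and
\begin{equation}\label{cpoint}
u^*(y)^2\le C(|u_0(y)|^2+\mu),\qquad v^*(z)^2\le C(|v_0(z)|^2+\mu).
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite{Huh}. Integrate $\partial_+|u|^2+\partial_-|v|^2=0$ over the
characteristic triangle with vertex $(y+t,t)$ and base on the initial line. For
$t\in J$ this gives
\[
2\Big|\int_0^t|v(y+s,s)|^2ds\Big|\le\Big|\int_y^{y+2t}|\psi_0|^2dx\Big|\le4M.
\]
Since $|\partial_+u|\le|m||v|+C|v|^2|u|$, Gronwall's inequality yields
\[
|u(y+t,t)|\le C(|u_0(y)|+|m||t|^{1/2}),
\]
and $m^2|t|\le2\mu$. The same argument applies to $v$. These bounds hold as long as
the local smooth solution exists. The system is semilinear, so they allow us to
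continue the solution to all times.
\end{proof}

\section{$L^2$ stability estimates for large data}

\subsection{Estimates on the difference of exact solutions}

\begin{proposition}\label{prop-c}
Two solutions of \eqref{dirac} with smooth data satisfy
\begin{equation}\label{star}
\|\psi-\phi\|_*\le C\|\psi_0-\phi_0\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $(U,V)=\psi-\phi$ and $p=C(\mu+|\psi_0|^2+|\phi_0|^2)$. If this constant is
large enough, \eqref{F1} and \eqref{cpoint} give
\begin{align*}
|\partial_+U|&\le p(z)|U|+\sqrt{p(y)p(z)}\,|V|,\\
|\partial_-V|&\le p(y)|V|+\sqrt{p(y)p(z)}\,|U|.
\end{align*}
Consequently
\begin{equation}\label{4D}
\big|\partial_+|U|^2\big|+\big|\partial_-|V|^2\big|\le4\mathcal D,\qquad
\mathcal D=p(z)|U|^2+p(y)|V|^2.
\end{equation}
For $0\le t\le N+1$, the weight
\[
w(x,t)=\exp\Big(-\frac52\int_{x-t}^{x+t}p\Big)
\]
satisfies $C^{-1}\le w\le1$, $\partial_+w=-5p(z)w$ and $\partial_-w=-5p(y)w$. Hence
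\[
\partial_+(w|U|^2)+\partial_-(w|V|^2)\le-w\mathcal D,
\]
and so $\int_0^{N+1}\!\int\mathcal D\,dx\,dt\le C\|\psi_0-\phi_0\|^2$. The reflection
$(x,t)\mapsto(-x,-t)$ gives the same bound on $[-1,0]$. Integrating along
characteristics and using \eqref{4D}, we conclude that
\[
\|\psi-\phi\|_*^2\le\|\psi_0-\phi_0\|^2+4\int_J\!\int\mathcal D\,dx\,dt
\le C\|\psi_0-\phi_0\|^2.\qedhere
\]
\end{proof}

By iteration and density, the flow extends to all $L^2$ data. This extension is
the strong solution, on the circle as well as on the line. It satisfies, for
$t\ge0$,
\begin{equation}\label{lip}
\|\psi(t)-\phi(t)\|\le Ce^{C\mu t}\|\psi_0-\phi_0\|,\qquad
\omega(\psi(t))\le Ce^{C\mu t}\omega(\psi_0).
\end{equation}
The second estimate is the first one applied to translates of $\psi$.

\subsection{Estimates for the inhomogeneous scheme}
Let $\wt\psi^k_n=(\wt u^k_n,\wt v^k_n)$ satisfy, for $0\le k<N$,
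\begin{equation}\label{inh}
\wt u^{k+1}_{n+1}=\wt u^k_n+f_1(\wt\psi^k_n)+g^{k,1}_n,\qquad
\wt v^{k+1}_{n-1}=\wt v^k_n+f_2(\wt\psi^k_n)+g^{k,2}_n.
\end{equation}
We measure the sources by their sums along characteristics,
\[
R_j=\sum_{k=0}^{N-1}|g^{k,1}_{j+k}|,\qquad S_l=\sum_{k=0}^{N-1}|g^{k,2}_{l-k}|.
\]
Whenever a site $(n,k)$ is under consideration, we write $j=n-k$ and $l=n+k$.

\begin{proposition}\label{prop-d}
Suppose that $|\wt u^k_n|^2\le q_j$ and $|\wt v^k_n|^2\le q_l$ for $0\le k<N$, where
$\sup_j\sum_{r=0}^{N-1}q_{j+2r}\le C$. Then every solution of \eqref{qlb} satisfies
\[
\max_{0\le k\le N}\|\wt\psi^k-\psi^k\|\le C\big(\|\wt\psi^0-\psi^0\|+\|R\|+\|S\|\big).
\]
\end{proposition}

\begin{proof}
Let $(U^k_n,V^k_n)=\wt\psi^k_n-\psi^k_n$ and $p_j=C(\mu+q_j+|\psi^0_j|^2)$. If this
constant is large enough, Lemmas \ref{lem-f} and \ref{lem-point} give
\begin{align*}
|U^{k+1}_{n+1}|&\le(1+p_l)|U^k_n|+\sqrt{p_jp_l}\,|V^k_n|+|g^{k,1}_n|,\\
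|V^{k+1}_{n-1}|&\le(1+p_j)|V^k_n|+\sqrt{p_jp_l}\,|U^k_n|+|g^{k,2}_n|.
\end{align*}
By \eqref{window}, $P:=\sup_j\sum_{r=0}^{N-1}p_{j+2r}\le C$.

We first remove the accumulated sources. Set
\[
X^k_n=\Big(|U^k_n|-\sum_{r=0}^{k-1}|g^{r,1}_{j+r}|\Big)_+,\qquad
Y^k_n=\Big(|V^k_n|-\sum_{r=0}^{k-1}|g^{r,2}_{l-r}|\Big)_+.
\]
Then $|U^k_n|\le X^k_n+R_j$ and $|V^k_n|\le Y^k_n+S_l$. With
$Z=\sqrt{p_l}(X^k_n+R_j)+\sqrt{p_j}(Y^k_n+S_l)$, we have
\[
X^{k+1}_{n+1}\le X^k_n+\sqrt{p_l}\,Z,\qquad Y^{k+1}_{n-1}\le Y^k_n+\sqrt{p_j}\,Z.
\]
We square these inequalities, using $(X+\sqrt pZ)^2\le(1+p)(X^2+Z^2)$ and
$p_j,p_l\le P$. For $K=9+8P$ the result is
\begin{equation}\label{step}
\begin{split}
(X^{k+1}_{n+1})^2+(Y^{k+1}_{n-1})^2\le{}&e^{Kp_l}(X^k_n)^2+e^{Kp_j}(Y^k_n)^2\\
&+K(p_lR_j^2+p_jS_l^2).
\end{split}
\end{equation}

Now define $w^{-1}_n=1$ and
\begin{gather*}
w^k_n=\exp\Big(-K\sum_{r=0}^kp_{n-k+2r}\Big),\\
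\mathcal F(k)=\sum_n\big(w^{k-1}_{n-1}(X^k_n)^2+w^{k-1}_{n+1}(Y^k_n)^2\big).
\end{gather*}
For $0\le k<N$,
\[
e^{-KP}\le w^k_n\le1,\qquad w^k_ne^{Kp_l}=w^{k-1}_{n-1},\qquad
w^k_ne^{Kp_j}=w^{k-1}_{n+1}.
\]
Multiplying \eqref{step} by $w^k_n$ and summing over $n$, we get
\[
\mathcal F(k+1)\le\mathcal F(k)+K\sum_jp_{j+2k}R_j^2+K\sum_lp_{l-2k}S_l^2.
\]
Therefore, for $0\le k\le N$,
\[
e^{-KP}\big(\|X^k\|^2+\|Y^k\|^2\big)\le\mathcal F(k)
\le\|\wt\psi^0-\psi^0\|^2+KP\big(\|R\|^2+\|S\|^2\big),
\]
which proves the proposition.
\end{proof}

Taking $g=0$, with $q$ supplied by Lemma \ref{lem-point}, and iterating, we obtain
the following.

\begin{corollary}\label{cor-d}
Two solutions of \eqref{qlb} satisfy
$\|\psi^k-\phi^k\|\le Ce^{C\mu k}\|\psi^0-\phi^0\|$ for all $k\ge0$.
\end{corollary}

\section{Estimates on the truncation error}

In this section $\psi$ is the solution of \eqref{dirac} with a smooth datum, and
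\[
\eta(\phi)=\omega(\phi)^2+\kappa(\phi)+\mu\|\phi\|.
\]

\subsection{Estimates on characteristic strips}
Let $I_j=[j-1,j+1]$, and let $\langle\cdot\rangle_I$ denote the mean over a set $I$.
We measure the size and the oscillation of the solution on characteristic strips by
the nonnegative numbers
\begin{gather*}
a_j^2=\langle(u^*)^2\rangle_{I_j},\qquad b_l^2=\langle(v^*)^2\rangle_{I_l},\\
\sigma_j^2=\frac14\int_{I_j}\!\int_{I_j}\sup_{t\in J}|u(y+t,t)-u(y'+t,t)|^2\,dy\,dy',\\
\theta_l^2=\frac14\int_{I_l}\!\int_{I_l}\sup_{t\in J}|v(z-t,t)-v(z'-t,t)|^2\,dz\,dz'.
\end{gather*}
Clearly $\sigma_j\le2a_j$ and $\theta_l\le2b_l$. We write $a^3$ for the sequence
$(a_j^3)$.

\begin{lemma}\label{lem-strip}
We have
\begin{gather*}
\|a\|+\|b\|\le C\|\psi_0\|,\qquad \|\sigma\|+\|\theta\|\le C\omega(\psi_0),\\
\|a^3\|+\|b^3\|\le C\eta(\psi_0).
\end{gather*}
Moreover, $\eta(\psi(k))\le C\eta(\psi_0)$ for integers $0\le k\le N$.
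\end{lemma}

\begin{proof}
The first bound is \eqref{star} with $\phi=0$. The second follows from \eqref{star}
and
\[
\|\sigma\|^2+\|\theta\|^2\le\frac12\int_{-2}^2\|\psi(\cdot+\tau,\cdot)-\psi\|_*^2\,d\tau.
\]
Let $\gamma_j=\|\psi_0\|_{L^2(I_j)}$. By \eqref{cpoint}, $a_j^2\le C(\gamma_j^2+\mu)$.
Separating the cases $\gamma_j^2\ge\mu$ and $\gamma_j^2<\mu$ gives
$a_j^3\le C(\gamma_j^3+\mu a_j)$, and likewise for $b$. This proves the third bound.

Finally, $\int_n^{n+1}|\psi(x,k)|^2dx\le2(a_{n-k}^2+b_{n+k}^2)$, so that
$\kappa(\psi(k))\le C(\|a^3\|+\|b^3\|)$. The other terms of $\eta(\psi(k))$ are
controlled by \eqref{lip} and the conservation of charge.
\end{proof}

\subsection{Estimates on characteristic diamonds}
For $0\le k\le N$, consider the diamond
\[
\Diamond^k_n=\{(x,t):x-t\in I_j,\ x+t\in I_l\}
\]
centered at $(n,k)$. Let $\wt u^k_n$ be the mean of $u$ over its lower left side
$z=l-1$, and $\wt v^k_n$ the mean of $v$ over its lower right side $y=j+1$. Then
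\begin{equation}\label{major}
|\wt u^k_n|\le a_j,\qquad |\wt v^k_n|\le b_l.
\end{equation}
The opposite sides are the ones which define $\wt u^{k+1}_{n+1}$ and
$\wt v^{k+1}_{n-1}$. Each characteristic crosses the diamond in unit time.
Integrating \eqref{dirac}, we see that $\wt\psi$ solves \eqref{inh} with
\begin{equation}\label{g}
(g^{k,1}_n,g^{k,2}_n)=\langle F(\psi)\rangle_{\Diamond^k_n}-f(\wt\psi^k_n).
\end{equation}

\begin{lemma}\label{lem-cons}
For $0\le k\le N$,
\begin{gather}
\|\wt\psi^k-A\psi(k)\|\le C\eta(\psi_0),\label{edge}\\
|g^{k,1}_n|\le C\big(a_j\theta_l^2+b_l\sigma_j\theta_l+\Gamma(a_j,b_l)\big).\label{local}
\end{gather}
Moreover,
\begin{equation}\label{RS}
\|R\|+\|S\|\le C\eta(\psi_0).
\end{equation}
\end{lemma}

\begin{proof}
Fix a diamond $\Diamond$ and omit the indices. Put $d_1=d(a,b)$, $d_2=d(b,a)$ and
$(u_A,v_A)=(A\psi(k))_n$. For $y\in I_j$, let $\delta(y)$ be the integral of
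$|F_1(\psi)|\,dt$ over the part of the characteristic $x=y+t$ lying in $\Diamond$.
On this segment $z$ runs over $I_l$ and $dt=dz/2$. Hence
\[
\delta(y)\le|m|b+Cb^2u^*(y),\qquad \langle\delta^2\rangle_{I_j}\le Cd_1^2.
\]
The segment contains $(y+k,k)$, so $|u(x,t)-u(y+k,k)|\le\delta(y)$ on $\Diamond$.
The mean of $u(y+k,k)$ over $y\in I_j$ is $u_A$. These facts and their counterparts
for $v$ give
\begin{equation}\label{means}
\begin{split}
|\wt u-u_A|+|\langle u\rangle_\Diamond-\wt u|&\le Cd_1,\\
|\wt v-v_A|+|\langle v\rangle_\Diamond-\wt v|&\le Cd_2.
\end{split}
\end{equation}
Since $d_1+d_2\le2|m|(a+b)+a^3+b^3$, Lemma \ref{lem-strip} now yields \eqref{edge}.

Define $\zeta_1(y)=\delta(y)+|u(y+k,k)-u_A|+|u_A-\wt u|$, and define $\zeta_2(z)$
from $v$ in the same way. On $\Diamond$ we have $|u-\wt u|\le\zeta_1(y)$ and
$|v-\wt v|\le\zeta_2(z)$. Also,
\[
\langle\zeta_1^2\rangle_{I_j}\le C(\sigma+d_1)^2,\qquad
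\langle\zeta_2^2\rangle_{I_l}\le C(\theta+d_2)^2.
\]
The cubic part of \eqref{F1} is real linear in $u$ and quadratic in $v$. Therefore
\[
|F_1(\psi)-F_1(\wt\psi)-DF_1(\wt\psi)(\psi-\wt\psi)|
\le C\big(b\,\zeta_1(y)\zeta_2(z)+u^*(y)\zeta_2(z)^2\big).
\]
The mean over $\Diamond$ is the mean over $(y,z)\in I_j\times I_l$. We average first
and then estimate the linear term by \eqref{means}. This gives
\begin{align*}
|\langle F_1(\psi)\rangle_\Diamond-F_1(\wt\psi)|\le C\big(&b^2d_1+(|m|+ab)d_2\\
&+b(\sigma+d_1)(\theta+d_2)+a(\theta+d_2)^2\big).
\end{align*}
We have $\sigma\le2a$ and $\theta\le2b$. Since $a,b\le C$, we also have
$bd_1+ad_2\le C(|m|+ab)$. The right-hand side is thus at most
\[
C\big(a\theta^2+b\sigma\theta+b^2d_1+(|m|+ab)d_2\big).
\]
Combining this with \eqref{dGamma}, \eqref{fF} and \eqref{major} proves
\eqref{local}.

Finally, we sum \eqref{local} over $l=j+2k$, $0\le k<N$, and take the $\ell^2$ norm
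in $j$. By \eqref{window} and the Cauchy--Schwarz and Minkowski inequalities,
\begin{align*}
\|R\|\le C\big(&\|a\|\|\theta\|^2+\|b\|\|\sigma\|\|\theta\|
+\|a^3\|\|b\|^2+\|a\|\|b\|\|b^3\|\\
&+m^2N(\|a\|+\|b\|)+|m|N(\|a^3\|+\|b^3\|)\big).
\end{align*}
As $|m|N\le1$, Lemma \ref{lem-strip} bounds this by $C\eta(\psi_0)$. The estimate
for $S$ is symmetric.
\end{proof}

\section{Proof of the error estimates}

\subsection{The error in the local averages}

\begin{proof}[Proof of Theorem \ref{thm2}]
Both sides of \eqref{super} are continuous in $\psi_0\in L^2$, so we may assume that
$\psi_0$ is smooth. By \eqref{major}, Proposition \ref{prop-d} applies to the means
$\wt\psi$ with $q_j=a_j^2+b_j^2$. Together with Lemmas \ref{lem-strip} and
\ref{lem-cons}, it gives
\[
\|\psi^k-A\psi(k)\|+\eta(\psi(k))\le C\big(\|\psi^0-A\psi_0\|+\eta(\psi_0)\big),
\qquad0\le k\le N.
\]
By iteration,
\begin{equation}\label{super1}
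\|\psi^k-A\psi(k)\|\le Ce^{C\mu k}\big(\|\psi^0-A\psi_0\|+\eta(\psi_0)\big),\qquad k\ge0.
\end{equation}
Undoing the scaling gives \eqref{super}.

For the last assertion it suffices to consider $0<s\le1/2$. Define $\nu\in(2,6]$ by
$\frac12-\frac1\nu=\frac{2s}3$, so that $B^s_{2,\infty}\subset H^{2s/3}\subset L^\nu$.
H\"older's inequality on each cell and the inclusion $\ell^\nu\subset\ell^6$ give
\[
\kappa(\psi_0,h)\le h^{2s}\|\psi_0\|_{L^\nu}^3.
\]
Since also $\omega(\psi_0,h)^2=O(h^{2s})$, the assertion follows.
\end{proof}

\subsection{The error in $L^2$}
We return to $h=1$.

\begin{lemma}\label{lem-time}
Let $c_n=\|\psi_0\|_{L^2(n,n+1)}$. Then
\[
\sup_nc_n^2+\eta(\psi_0)+\sup_{0\le t\le1}\|\psi(t)-\psi_0\|
\le C\big(\omega(\psi_0)+\mu\|\psi_0\|\big).
\]
\end{lemma}

\begin{proof}
We have $\sum_n|c_{n+1}-c_n|^2\le\omega(\psi_0)^2$, and hence
\[
\sup_nc_n^2\le\inf_nc_n^2+\sum_n|c_{n+1}^2-c_n^2|
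\le\frac{\|\psi_0\|^2}{L}+2\|\psi_0\|\omega(\psi_0).
\]
The bound on $\eta$ follows from $\kappa(\psi_0)\le\|\psi_0\|\sup_nc_n^2$ and
$\omega(\psi_0)\le2\|\psi_0\|$.

For the last term we may assume that $\psi_0$ is smooth. For $0\le t\le1$,
\[
|u(y+t,t)-u_0(y)|\le|m|\int_0^1v^*(y+2s)\,ds+Cu^*(y)\int_0^1v^*(y+2s)^2ds.
\]
By \eqref{cpoint}, the second integral is at most $C(\mu+\sup_nc_n^2)$. The $L^2$
norm of the right-hand side is therefore at most $C(\mu+\sup_nc_n^2)\|\psi_0\|$. It
remains to use $\|u_0(\cdot-t)-u_0\|\le\omega(\psi_0)$ and to argue in the same way
for $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $k\le t<k+1$,
\[
\|\psi^k-\psi(t)\|\le\|\psi^k-A\psi(k)\|+\|A\psi(k)-\psi(k)\|+\|\psi(k)-\psi(t)\|.
\]
We bound the first term by \eqref{super1}, \eqref{Ah} and Lemma \ref{lem-time}. By
\eqref{Ah} and Lemma \ref{lem-time} with the datum $\psi(k)$, the other two terms are
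at most $C(\omega(\psi(k))+\mu\|\psi_0\|)$. Now \eqref{lip} gives \eqref{upper}.

We turn to \eqref{lower}, where $L=\infty$. Let $E=E_1(T)$ with $T\ge1$. Let $\phi$
be the exact solution whose datum is the step function $\phi_0=\psi^0$. The
numerical solution equals $\phi_0$ for $0\le t<1$, so \eqref{lip} implies
\begin{equation}\label{stat}
\|\phi_0-\psi_0\|\le E,\qquad \|\phi(t)-\phi_0\|\le CE\quad(0\le t\le1).
\end{equation}
Put $\Delta=\|\phi_0(\cdot+1)-\phi_0\|$ and
$\mathcal T(t)(u,v)=(u(\cdot-t),v(\cdot+t))$. Because $\phi_0$ is a step function in
$L^2(\R)$, we have $\omega(\phi_0)=\Delta$ and
\[
\|\phi_0\|_\infty^2\le\min\{M,2\|\phi_0\|\Delta\},\qquad
\|\mathcal T(t)\phi_0-\phi_0\|=\sqrt t\,\Delta\quad(0\le t\le1).
\]

By \eqref{cpoint}, $|\phi|\le C$ for $0\le t\le1$. Gronwall's inequality then gives
$\|\phi(t)\|_\infty\le C\|\phi_0\|_\infty$, and we have Duhamel's formula
\[
\phi(t)=\mathcal T(t)\phi_0+\int_0^t\mathcal T(t-s)F(\phi(s))\,ds.
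\]
These three statements are justified by approximating $\phi_0$ by smooth data
without increasing its $L^2$ and $L^\infty$ norms. The cubic part of $F(\phi(s))$
thus has norm at most $C\Delta$, while its linear part has norm $|m|\|\phi_0\|$.
Duhamel's formula and \eqref{stat} give
\begin{equation}\label{low1}
\sqrt t\,\Delta\le CE+t|m|\|\phi_0\|+Ct\Delta\qquad(0\le t\le1).
\end{equation}

Let $\phi^\sharp$ denote $\phi$ with its components exchanged, so that the linear
part of $F(\phi)$ is $im\phi^\sharp$. By \eqref{stat},
$\|\mathcal T(1-s)\phi^\sharp(s)-\phi_0^\sharp\|\le CE+\Delta$. Since $|m|\le1$,
Duhamel's formula at $t=1$ yields
\begin{equation}\label{low2}
|m|\|\phi_0\|\le C(E+\Delta).
\end{equation}
Substituting \eqref{low2} into \eqref{low1}, we get $\sqrt t\,\Delta\le CE+Ct\Delta$.
Choosing $t$ small in terms of $C$ gives $\Delta\le CE$, and then
$|m|\|\phi_0\|\le CE$. With $\|\phi_0-\psi_0\|\le E$, this proves
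$\mathcal R_1\le CE$.
\end{proof}

\section{Optimality of the estimates}

From now on we use the original variables, with mesh size $h$.

\subsection{The order of convergence}

\begin{proof}[Proof of Theorem \ref{thm3}]
The upper bound is contained in Theorem \ref{thm2}. In this proof the constants may
depend on all the fixed parameters, but not on $h$.

It is enough to prove the lower bound for $\psi^{(h)}_0=A_h\psi_0$. Indeed, every
initialization satisfies $\|\psi^{(h)}_0-A_h\psi_0\|\le\overline E_h(T)$. If this
error is at most $1$, Corollary \ref{cor-d} shows that the error obtained from
$A_h\psi_0$ is at most $C\overline E_h(T)$. We give two examples, with errors at
least $ch^{2s}$ and $ch$.

\smallskip
\emph{Step 1. The bound $ch^{2s}$.}
Choose $\zeta\in\{1,i\}$ with $\gamma:=\alpha+\beta+\beta\zeta^2\ne0$. Choose
$\varphi\in C_c^\infty(\R)$ with $\varphi=1$ on $[-3,3]$, and put
\[
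\chi_h=\frac d{dx}\Big(\frac h{2\pi}\varphi(x)\sin\frac{2\pi x}h\Big).
\]
Then $A_h\chi_h=0$ and $\|\chi_h\|_{H^s}\le Ch^{-s}$ for $h\le1$. For a small fixed
$\rho>0$ and $\varepsilon=\rho h^s$, the data
\[
\phi_0=(\rho\varphi,0),\qquad \psi_0=(\rho\varphi,\varepsilon\zeta\chi_h)
\]
have $H^s$ norm at most $B$. They produce the same numerical solution.

For $|x|\le2$ and $0\le t\le1$, the exact solutions agree with those having the data
$(\rho,0)$ and $(\rho,\varepsilon\zeta\cos(2\pi x/h))$. In this region $\phi$ is
independent of $x$ and $\psi$ is $h$-periodic. Let $\Psi=\psi-\phi$. On a short time
interval independent of $h$, integration along characteristics gives
\[
\phi=(\rho,0)+O(t),\qquad
\Psi=\Big(0,\varepsilon\zeta\cos\frac{2\pi(x+t)}h\Big)+O(\varepsilon t).
\]
Let $Z(t)=\langle\Psi(t)\rangle$ be the mean over one period. Then $Z(0)=0$ and
\[
Z'=DF(\phi)Z+\tfrac12\langle D^2F(\phi)(\Psi,\Psi)\rangle+O(\varepsilon^3).
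\]
This first gives $Z=O(\varepsilon^2t)$. By \eqref{F1}, the first component then
satisfies
\[
Z_1'=\tfrac i2\rho\gamma\varepsilon^2+O(\varepsilon^2t+\varepsilon^3).
\]
Hence there is $t_0\in(0,T]$ such that $|Z(t)|\ge c\varepsilon^2t$ for $0\le t\le t_0$
and all small $h$. Take $kh\in[t_0/2,t_0]$. Since $A_h\Psi(kh)=Z(kh)$ on $[-1,1]$,
\[
\|A_h\psi(kh)-A_h\phi(kh)\|\ge ch^{2s}.
\]
The error is at least half of this for one of the two data.

\smallskip
\emph{Step 2. The bound $ch$.}
On bounded sets, one step of \eqref{qlb} has the expansion
$\widehat\psi=\psi+hF+\frac i2h^2HF+O(h^3)$. A smooth solution satisfies
$\partial_+\psi=F+(0,2v_x)$, and so
\[
u(x+h,t+h)=u+hF_1+\tfrac12h^2\big((DF_1)F+2(D_vF_1)v_x\big)+O(h^3).
\]
The first component of the pointwise truncation error is therefore
$h^2\Pi+O(h^3)$, where
\[
\Pi=(D_vF_1)v_x+\tfrac12\big((DF_1)F-i(HF)_1\big).
\]
This is a polynomial in the real and imaginary parts of $(u,v,v_x)$. It is not the
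zero polynomial, because $D_vF_1\not\equiv0$. We can thus fix $\psi_0\in C_c^\infty$
with $\|\psi_0\|_{H^s}\le B$ for which the value $\Pi_0$ of $\Pi$ at $(x,t)=(0,0)$ is
nonzero. Choose $t_0\in(0,T]$ with $|m|t_0\le1$ such that
$|\Pi-\Pi_0|\le|\Pi_0|/2$ for $|x|\le2t_0$, $0\le t\le t_0$.

By Lemma \ref{lem-point}, rescaled, the numerical solution is bounded uniformly in
$h$ for $t\le t_0$. Let $e^k_n=\psi(nh,kh)-\psi^k_n$. The first component of
$e^{k+1}_{n+1}-e^k_n$ equals $h^2\Pi(nh,kh)+O(h|e^k_n|+h^3)$. Summing along a
characteristic up to $k=\lfloor t_0/h\rfloor$, we obtain for small $h$
\[
ch\le|e^k_{j+k}|+|e^0_j|+Ch\sum_{r=0}^{k-1}|e^r_{j+r}|\qquad(|jh|\le t_0).
\]
It follows that $\max_{r\le k}(h\sum_n|e^r_n|^2)^{1/2}\ge ch$. The step function with
the values $\psi(nh,rh)$ differs from $A_h\psi(rh)$ by $O(h^2)$ in $L^2$. Hence
$\overline E_h(T)\ge ch$.
\end{proof}

Step 1 uses only the fact that $\chi_h$ has mean zero on every cell. Thus no method
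which sees the datum only through its cell averages can improve on the order $2s$.

\subsection{The dependence on time}

\begin{proof}[Proof of Theorem \ref{thm4}]
(i) If $m=0$, then $\Lambda$ is bounded by \eqref{upper}. Suppose that $m\ne0$ and
that $\Lambda$ is bounded. Fix a nonzero $\psi_0\in C_c^\infty$. Apply the estimate to
the data $\varepsilon\psi_0$ and $\varepsilon A_h\psi_0$, divide by $\varepsilon$, and
let $\varepsilon\to0$ with $h$ and $T$ fixed. We find that the solutions of the
linear equation and the linear scheme ($\alpha=\beta=0$) satisfy
\begin{equation}\label{linear}
\sup_{k\ge0}\|\psi^{(h)}(kh)-\psi(kh)\|=O(h).
\end{equation}

One time step of these two linear evolutions is given by Fourier multipliers with
values in $SU(2)$. Their traces are
\[
2\cos\big(h\sqrt{\xi^2+m^2}\big)\qquad\text{and}\qquad
2\,\frac{4-m^2h^2}{4+m^2h^2}\cos(h\xi).
\]
Both are real analytic in $\xi$, and only the first takes the value $2$. The two
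matrices therefore have no common eigenvalue for almost every $\xi$. By
diagonalization, Plancherel's theorem and dominated convergence, the Ces\`aro means
in $k$ of the inner products $(\psi^{(h)}(kh),\psi(kh))_{L^2}$ tend to zero. The
left-hand side of \eqref{linear} is then at least $\|\psi_0\|$ for each $h$, which is
a contradiction.

\smallskip
(ii) The upper bounds were proved in Section 5 for all $L$. For the lower bound, let
$\phi_0$ and $\psi_0$ be smooth periodic data of charge at most $M$. Take
$\psi^{(h)}_0=A_h\phi_0$ in the definition of $\Lambda$ and let $h\to0$. The numerical
solutions converge to $\phi$, so
\[
\|\phi(T)-\psi(T)\|\le\Lambda(T)\|\phi_0-\psi_0\|.
\]
Hence $\Lambda(T)$ also bounds the growth of smooth solutions of the equation
linearized at any smooth solution of charge less than $M$. The substitution
$v\mapsto-v$ lets us choose the sign of $m$.

We linearize at
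\[
u=v=\sqrt r\,e^{i\Omega t},\qquad \Omega=m+(\alpha+2\beta)r,
\]
where $r>0$ is chosen below and $M>2rL$. Write the perturbation as
$e^{i\Omega t}(U_1+iU_2,V_1+iV_2)$ and put $\nu=m+2\beta r$. By \eqref{F1},
\begin{align*}
\partial_+U_1&=\nu(U_2-V_2),&\partial_+U_2&=-mU_1+(2\Omega-m)V_1,\\
\partial_-V_1&=\nu(V_2-U_2),&\partial_-V_2&=-mV_1+(2\Omega-m)U_1.
\end{align*}
We look for a solution proportional to $e^{\lambda t+i\xi x}$ with
$\operatorname{Re}\lambda>0$. All four amplitudes are determined by that of
$U_2-V_2$, and a nonzero solution exists precisely when
\begin{equation}\label{disp}
X^2+4\nu(\Omega X-m\xi^2)=0,\qquad X=\lambda^2+\xi^2.
\end{equation}

If $\alpha\ne0$, choose $r$ and the sign of $m$ so that $-m/r$ lies strictly between
$2\beta$ and $\alpha+2\beta$. Then $\nu\Omega<0$, and \eqref{disp} holds with $\xi=0$
and $\lambda=2\sqrt{-\nu\Omega}$.

If $\alpha=0$, choose them so that $\beta r=-m$. Then $\nu=\Omega=-m$, and
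\eqref{disp} becomes $X^2+4m^2X+4m^2\xi^2=0$. For $\xi\in(2\pi/L)\Z$ with
$|\xi|>|m|$, its roots are not real. Hence there is a corresponding $\lambda$ with
$\operatorname{Re}\lambda>0$.

In both cases, the real part of the mode solves the linearized system, and its $L^2$
norm is a positive multiple of $e^{t\operatorname{Re}\lambda}$. Therefore
$\Lambda(T)\ge e^{T\operatorname{Re}\lambda}$.
\end{proof}

\end{document}
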